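# A short proof of the tail entropy bound for dominated splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Cao–Liao–You bound on measure-theoretic tail entropy for $C^1$ diffeomorphisms with a dominated splitting. The proof follows the largest component of the difference of two orbits. It needs no invariant manifolds, fake foliations, Pliss lemma or time-reversal theorem. The original statement has a minimum over the bundles where a maximum is needed. A separate example shows that this correction is necessary and that the corrected bound is attained.

## 1. Statement and previous work

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$. Let $\Lambda$ be a compact invariant set with a *dominated splitting* $T_\Lambda M=E_1\oplus\dots\oplus E_\ell$. Thus the $E_i$ are continuous invariant subbundles, and for some $L\ge1$,
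$$\|D_xf^Lv\|\le\tfrac12\|D_xf^Lw\|\qquad\text{for unit vectors }v\in E_i(x),\ w\in E_j(x),\ i<j.$$
Let $\mathcal M$ be the set of $f$-invariant probability measures on $\Lambda$. Unless a measure is specified, "almost every" refers to every $\mu\in\mathcal M$.

**Tail entropy.** Let $r_n(B,\rho)$ be the least cardinality of an $(n,\rho)$-spanning subset of $B$ for $f$. Put
$$B_\infty(x,\varepsilon)=\{y\in M:\operatorname{dist}(f^kx,f^ky)<\varepsilon\text{ for all }k\in\mathbb Z\},$$
$$h^*(f,x,\varepsilon)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log r_n(B_\infty(x,\varepsilon),\rho).$$
As in [CLY], $h^*(f,\mu,\varepsilon)$ is the almost sure value of $h^*(f,x,\varepsilon)$ when $\mu$ is ergodic. In general it is the average of these values over the ergodic decomposition.

**Exponents.** For a linear map $A$ with singular values $\sigma_r$, put
$$J(A)=\prod_r\max(1,\sigma_r)=\max_{q\ge0}\|{\wedge^q}A\|.$$
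In the notation of [CLY], $\log J(A)=\log^+\|A^\wedge\|$.

For a continuous function $\phi$ on $\Lambda$, let $\langle\phi\rangle_N(x)$ be its Birkhoff average along the $f^N$-orbit of $x$. The forward and backward averages exist and agree almost everywhere. Define
$$\Delta_i^\pm(x;N)=\frac1N\big\langle\log J(Df^{\pm N}|_{E_i})\big\rangle_N(x),$$
$$\Delta(x;N)=\max_{1\le i\le\ell}\ \min\{\Delta_i^+(x;N),\Delta_i^-(x;N)\}.\tag{1}$$
Let $\Delta_i^+(x)$ be the sum of the positive Lyapunov exponents in $E_i$, and $\Delta_i^-(x)$ the sum of the absolute values of the negative ones. Define $\Delta(x)$ from these as in (1). Write $\Delta(\mu;N)$ and $\Delta(\mu)$ for the integrals against $\mu$.

**Theorem.** *There are positive numbers $\varepsilon_N\to0$ with the following properties.*

**(a)** *For all large $N$ (all $N\ge3$ if $L=1$) and almost every $x$,*
$$h^*(f,x,\varepsilon_N)\le\Delta(x;N)+\frac{d\log(5\sqrt d)}{N}.$$

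**(b)** $\displaystyle\lim_{N\to\infty}\ \sup_{\mu\in\mathcal M}\big(h^*(f,\mu,\varepsilon_N)-\Delta(\mu;N)\big)\le0.$

**(c)** $\displaystyle\lim_{\varepsilon\to0}h^*(f,\mu,\varepsilon)\le\Delta(\mu)$ *for every $\mu\in\mathcal M$.*

### A necessary correction

Parts (b) and (c) are Theorem 1.1 of Cao, Liao and You [CLY], with one correction. Their arXiv text has $\min_i$ in place of $\max_i$ in (1) and in $\Delta(x)$. Their argument bounds the entropy using one particular bundle, selected by the orbit of $x$, and this does not justify a minimum over all bundles.

**With $\min_i$, both (b) and (c) are false**, as we prove in Section 4. Our proof gives the bound for the particular bundle, so it loses nothing that their argument establishes.

### Previous work

Liao, Viana and Yang [LVY] proved entropy expansiveness away from tangencies by confining infinite Bowen balls to leaves of fake foliations. Yang and Cao [YC] treated splittings without mixed behavior. Buzzi, Crovisier and Fisher [BCF, Theorem 7.6] bounded the topological tail entropy by Lyapunov exponents when the splitting is defined on all of $M$. Later work [LMZ, LTTY] obtains related semicontinuity results through Ledrappier–Young partial entropy.

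The only earlier proof of (b) and (c) that I know is that of [CLY]. It uses:

1. coherent, locally invariant fake foliations [HPS, BW], and projections along their leaves;
2. the Pliss lemma, to confine the Bowen ball to one leaf;
3. a covering argument in that leaf, with distortion estimates and a rescaling limit;
4. the identity $h^*(f,\mu,\varepsilon)=h^*(f^{-1},\mu,\varepsilon)$, quoted from [YC].

### What is new

We keep the plan of reducing to one bundle and then counting. Items 1 and 2 are replaced by the two inequalities (4) below. The counting then takes place in a vector space and amounts to cutting a box into small boxes. Item 4 disappears, because the count can start at either end of a time interval. Part (a) uses only calculus, linear algebra and Birkhoff's theorem. Oseledets' theorem enters only to identify the limit in (c).

Applying cone invariance to differences of trajectories is a classical device, used for instance for inertial manifolds [Z]. The box count is the one behind Ruelle's inequality [R].

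## 2. Proof of (a)

Put $g=f^N$. Let $a_i(x)\le b_i(x)$ be the least and greatest singular values of $D_xg|_{E_i}$. By domination, for all large $N$ (for $N\ge3$ if $L=1$),
$$b_i\le a_j/8\quad\text{on }\Lambda\text{ whenever }i<j.\tag{2}$$
Fix such an $N$. For $v=v^1+\dots+v^\ell$ with $v^i\in E_i$, put $|v|=\max_i\|v^i\|$. This norm is uniformly equivalent to the Riemannian norm.

### Step 1. Differences of orbits evolve almost linearly

Choose $\eta\in(0,1]$ such that $\eta\le a_i/4$ and $\eta\le1/(4b_i)$ on $\Lambda$ for all $i$. By compactness, there is $\varepsilon_N\in(0,1/N)$, below the injectivity radius, such that on the ball $\{\|u\|<\varepsilon_N\}\subset T_xM$, for every $x\in\Lambda$:

- the map $\exp_x$ is $2$-Lipschitz;
- the maps $\exp_{g^{\pm1}x}^{-1}\circ g^{\pm1}\circ\exp_x$ are defined, and their derivatives are within $\eta$ of $D_xg^{\pm1}$ in the operator norm of $|\cdot|$.

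Fix $x$ at which the forward and backward $g$-averages of the functions $\log a_i$, $\log b_i$ and $\log J(Dg^{\pm1}|_{E_i})$ exist and agree. Put $x_k=g^kx$ and $B=B_\infty(x,\varepsilon_N)$. We may assume $B\ne\{x\}$, since otherwise its entropy is zero.

For $y,z\in B$ and $k\in\mathbb Z$, write
$$u_k(y)=\exp_{x_k}^{-1}(g^ky),\qquad v_k=u_k(y)-u_k(z).$$
The sequence $|v_k|$ is bounded, and the mean value inequality gives
$$|v_{k\pm1}-D_{x_k}g^{\pm1}v_k|\le\eta|v_k|.\tag{3}$$

### Step 2. The same component is always the largest

Let $y\ne z$, so that no $v_k$ vanishes. Say that $j$ *leads* at time $k$ if $\|v_k^j\|=|v_k|$. In that case (2) and (3) give
$$\|v_{k+1}^j\|\ge\tfrac34a_j(x_k)|v_k|,\qquad \|v_{k+1}^i\|\le\tfrac38a_j(x_k)|v_k|\quad(i<j).\tag{4}$$
So only indices $\ge j$ can lead at time $k+1$, and hence at any later time. Since $a_1\le\dots\le a_\ell$, it follows that
$$|v_{k+n}|\ge|v_k|\prod_{t=k}^{k+n-1}\frac{a_j(x_t)}2\qquad(n\ge1).$$
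The same argument applies to $g^{-1}$, with the order of the bundles reversed. It gives
$$|v_{k-n}|\ge|v_k|\prod_{t=k-n}^{k-1}\frac1{2b_j(x_t)}\qquad(n\ge1).$$
Both left sides are bounded in $n$. Therefore
$$\langle\log a_j\rangle_N(x)\le\log2,\qquad\langle\log b_j\rangle_N(x)\ge-\log2.\tag{5}$$
At most one index satisfies (5), because for $i<j$ inequality (2) gives $\langle\log a_j\rangle_N-\langle\log b_i\rangle_N\ge\log8>2\log2$. Call this index $c$. Condition (5) does not involve $y$, $z$ or $k$, so
$$|v_k|=\|v_k^c\|\qquad\text{for all }y,z\in B\text{ and }k\in\mathbb Z.\tag{6}$$

### Step 3. Counting from either end

Put $p_k(y)=u_k(y)^c\in E_c(x_k)$ and $A_k^\pm=D_{x_k}g^{\pm1}|_{E_c}$. Given $\rho>0$, choose $\delta>0$ such that points at distance at most $2\ell\delta$ stay $\rho$-close under $f^0,\dots,f^{N-1}$.

Call $P\subset B$ *$k$-small* if $\operatorname{diam}p_k(P)\le\delta$. By (6), this implies $\operatorname{diam}g^kP\le2\ell\delta$. The sets $p_k(B)$ are uniformly bounded. So there is $Q$, independent of $k$, such that $B$ splits into at most $Q$ sets that are $k$-small.

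**Claim.** *With $C=(5\sqrt d)^d$, every $k$-small set $P$ splits into at most $CJ(A_k^\pm)$ sets that are $(k\pm1)$-small.*

Indeed, (3) and (6) give $\|v_{k\pm1}^c-A_k^\pm v_k^c\|\le\|v_k^c\|\le\delta$ for $y,z\in P$. Fixing $z$, we see that $p_{k\pm1}(P)$ lies within $\delta$ of an ellipsoid with semiaxes $\sigma_r\delta$, where the $\sigma_r$ are the singular values of $A_k^\pm$. It therefore lies in a rectangular box with sides $4\max(1,\sigma_r)\delta$. Cut the $r$-th side into
$$\lceil4\sqrt d\max(1,\sigma_r)\rceil\le5\sqrt d\max(1,\sigma_r)$$
equal parts. The resulting cells have diameter at most $\delta$, which proves the claim.

Now start with the $0$-small sets and apply the claim $n$ times forward. Alternatively, start with the $n$-small sets and apply it $n$ times backward. Either way, $B$ is split into sets that are $k$-small for every $0\le k\le n$. Choosing one point from each nonempty set gives an $(nN,\rho)$-spanning set. Hence
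$$r_{nN}(B,\rho)\le Q\,C^n\min\Big\{\prod_{k=0}^{n-1}J(A_k^+),\ \prod_{k=1}^{n}J(A_k^-)\Big\}.$$
Since $r_n$ is nondecreasing in $n$, its growth rate can be computed along multiples of $N$. Take logarithms, divide by $nN$, and let $n\to\infty$ and then $\rho\to0$:
$$h^*(f,x,\varepsilon_N)\le\min\{\Delta_c^+(x;N),\Delta_c^-(x;N)\}+\frac{\log C}N.$$
This proves (a). ∎

## 3. Proof of (b) and (c)

Integrating (a) gives
$$h^*(f,\mu,\varepsilon_N)\le\Delta(\mu;N)+\frac{\log C}N\qquad\text{for all }\mu\in\mathcal M.\tag{7}$$
This is (b) with an upper limit, which is the sense in which it is treated in [CLY]. The remark below gives an actual limit.

By Oseledets' theorem, the uniformly bounded functions $\frac1N\log J(Df^{\pm N}|_{E_i})$ converge almost everywhere to the $f$-invariant function $\Delta_i^\pm$. Hence they converge in $L^1(\mu)$. Birkhoff averaging fixes invariant functions and does not increase $L^1$ norms, so $\Delta_i^\pm(\cdot\,;N)\to\Delta_i^\pm$ in $L^1(\mu)$ as well. Thus $\Delta(\mu;N)\to\Delta(\mu)$. Since $h^*(f,\mu,\varepsilon)$ is nondecreasing in $\varepsilon$, (7) gives (c). ∎

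**Remark (existence of the limit in (b)).** Let
$$s_N=\lim_{\varepsilon\to0}\ \sup_{\mu\in\mathcal M}\big(h^*(f,\mu,\varepsilon)-\Delta(\mu;N)\big).$$
Decrease $\varepsilon_N$ so that the supremum in (b) is within $1/N$ of $s_N$. This preserves (a).

For $N'\ge N$, cut each time interval $[kN',(k+1)N']$ at the multiples of $N$. This leaves at most two incomplete pieces per interval. Since $J\ge1$ is submultiplicative, we get $\Delta(\mu;N')\le\Delta(\mu;N)+O(N/N')$, uniformly in $\mu$. Hence $\liminf_{N'}s_{N'}\ge s_N$ for every $N$, and so $(s_N)$ converges.

## 4. The correction is necessary and the bound is attained

This section is not needed for the proof of the Theorem. The construction adapts the small oscillating horseshoes of Newhouse [N] and Downarowicz–Newhouse [DN], so that a single measure sees them at every scale. The fixed point argument is in the spirit of [AA].

**Proposition.** *There are a $C^1$ diffeomorphism $f$ of $S^2\times S^2$, a compact invariant set with a dominated splitting $E_1\oplus E_2\oplus E_3$, and an ergodic measure $\mu$ on that set, such that $\|Df|_{E_1}\|=1/4$ and*
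$$\lim_{\varepsilon\to0}h^*(f,\mu,\varepsilon)=\Delta(\mu)=\tfrac13\log2.$$

Here $\Delta_1^+(x;N)=\Delta_1^+(x)=0$. With $\min_i$ in the definitions, $\Delta(\mu;N)$ and $\Delta(\mu)$ would vanish, so both (b) and (c) would fail.

*Proof.* **The map.** Let $\beta$ be a smooth diffeomorphism of $S^2$ with an affine horseshoe $K\cong\{0,1\}^{\mathbb Z}$ whose rates are $1/4$ and $4$. View the second sphere as $\mathbb C\cup\{\infty\}$, with a metric that is Euclidean on the unit disc. Take a smooth flow $\varphi^t$ on it that fixes $0$ and satisfies $\varphi^1=H:=\operatorname{diag}(2,\frac12)$ on the unit disc.

Choose smooth functions $\chi_m:S^2\to[0,1]$ whose restrictions to $K$ are the indicators of the following clopen sets:

- for $m=0$, the sequences $\omega$ with $\omega_0=1$;
- for $m\ge1$, the sequences in which position $0$ lies in an *$m$-run*, meaning a maximal block of exactly $m$ zeros.

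Fix a smooth function $\zeta$ supported in $(\frac12,3)$ and equal to $1$ on $[1,2]$. For $m\ge1$ put
$$\lambda_m=2^{2^m},\qquad\alpha_m(s)=\zeta(s)\Big(\frac\pi2+\frac{2\pi}{\lambda_m}\cos(\pi\lambda_ms)\Big).$$
The $\alpha_m$ are uniformly bounded in $C^1$. Choose $R_m\in(0,\frac13]$ with $3R_{m+1}<R_m/\lambda_m$ and $R_m\|\chi_m\|_{C^1}\le1$. Define
$$\Theta_m(\omega,z)=\frac1m\chi_m(\omega)\,\alpha_m\Big(\frac{|z|}{R_m}\Big),\qquad\Theta=\sum_{m\ge1}\Theta_m,$$
$$f(\omega,z)=\Big(\beta\omega,\ \varphi^{\chi_0(\omega)}\big(e^{i\Theta(\omega,z)}z\big)\Big).$$

The $\Theta_m$ are supported over the disjoint annuli $U_m=\{R_m/2<|z|<3R_m\}$, and $|\Theta_m|+|z|\,\|D\Theta_m\|=O(1/m)$. Thus the series $\sum_mz(e^{\pm i\Theta_m}-1)$ converge in $C^1$. The maps $(\omega,z)\mapsto(\omega,e^{\pm i\Theta}z)$ are therefore $C^1$, with identity derivative along $z=0$. They preserve $|z|$, so they are mutually inverse. Hence $f$ is a $C^1$ diffeomorphism.

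On $\Lambda=K\times\{0\}$ we have $Df=D\beta\oplus H^{\omega_0}$. So $E_1=E^s_\beta$, $E_2=T_0\mathbb C$ and $E_3=E^u_\beta$ form a dominated splitting with $L=1$.

**The measure.** For a nonzero $2$-adic integer $\xi$, let $W(\xi)$ be the word consisting of a one followed by $1+\operatorname{ord}_2\xi$ zeros. Its mean length under Haar measure is $3$. Form the tower over the ergodic map $\xi\mapsto\xi+1$ with height the length of $W(\xi)$. Reading the sequence
$$\cdots W(\xi-1)\,W(\xi)\,W(\xi+1)\cdots$$
sends the normalized tower measure to an ergodic measure $\nu$ on $K$.

In $\nu$-almost every $\omega$, the ones have frequency $1/3$. Moreover, for every $m$ the $m$-runs recur in both time directions, with exactly $2^m$ ones between consecutive $m$-runs.

Put $\mu=\nu\times\delta_0$. Its exponents in $E_2$ are $\pm\frac13\log2$, so $\Delta(\mu)=\frac13\log2$.

**Orbits in the Bowen ball.** Fix such an $\omega$ and an integer $m\ge1$. Number the $m$-runs of $\omega$ consecutively by $k\in\mathbb Z$, with run $1$ the first to start at a positive time. Write $\lambda=\lambda_m$ and $G=H^{2^m}=\operatorname{diag}(\lambda,1/\lambda)$.

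For $s,s'\in[1,2]$ there is a unique point $z=z(s,s')$ in the first quadrant with $|z|=s$ and $|Gz|=s'$, and it depends continuously on $(s,s')$. Both $\operatorname{Re}z$ and $\operatorname{Im}Gz$ are at most $2/\lambda$. Hence $\frac\pi2-\arg z$ and $\arg Gz$ lie in $[0,\pi/\lambda]$. Consider the equations
$$\alpha_m(s_k)=\arg z(s_k,s_{k+1})-\arg Gz(s_{k-1},s_k),\qquad k\in\mathbb Z.\tag{8}$$
Their right sides lie in $Y=[\frac\pi2-\frac{2\pi}\lambda,\frac\pi2+\frac{2\pi}\lambda]$. The function $\alpha_m$ maps each of the $\lambda/2$ intervals
$$I_j=[2j/\lambda,(2j+1)/\lambda]\subset[1,2],\qquad\lambda/2\le j<\lambda,$$
homeomorphically onto $Y$.

Given any itinerary $(j_k)_{k\in\mathbb Z}$, apply $(\alpha_m|_{I_{j_k}})^{-1}$ to the $k$-th right side of (8). This defines a continuous self-map of the compact convex set $\prod_kI_{j_k}\subset\mathbb R^{\mathbb Z}$. By the Schauder–Tychonoff theorem it has a fixed point, which solves (8).

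This solution gives an $f$-orbit over $\omega$ that enters the $k$-th $m$-run at $R_mGz(s_{k-1},s_k)$. Indeed, that run rotates the point by $\alpha_m(s_k)$, taking it to $R_mz(s_k,s_{k+1})$. Now consider the points $R_mH^tz(s_k,s_{k+1})$ for $0\le t\le2^m$. Their moduli lie in $[R_m/\lambda,2R_m]$, the upper bound following from convexity of $t\mapsto|H^tz|^2$. So they avoid every $U_{m'}$ with $m'\ne m$. The intervening runs therefore fix them, and the $2^m$ intervening ones apply $G$, as required.

If $2R_m<\varepsilon$, all these orbits start in $B_\infty((\omega,0),\varepsilon)$. Different choices of $(j_1,\dots,j_n)$ give $(\lambda/2)^n$ orbits that separate by at least $R_m/\lambda$ within time $(3\cdot2^m+o(1))n$. Hence
$$h^*(f,(\omega,0),\varepsilon)\ge\frac{\log(\lambda/2)}{3\cdot2^m}=\frac{1-2^{-m}}3\log2.$$
Letting $m\to\infty$ gives $h^*(f,\mu,\varepsilon)\ge\frac13\log2$ for every $\varepsilon>0$. Part (c) of the Theorem gives the reverse inequality in the limit. ∎

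## References

[AA] S. Aubry, G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990).

[BCF] J. Buzzi, S. Crovisier, T. Fisher, *The entropy of $C^1$-diffeomorphisms without a dominated splitting*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1606.01765.

[BW] K. Burns, A. Wilkinson, *On the ergodicity of partially hyperbolic systems*, Ann. of Math. 171 (2010).

[CLY] Y. Cao, G. Liao, Z. You, *Upper bounds on measure theoretic tail entropy for dominated splittings*, arXiv:1901.01694. All comments above refer to the arXiv text.

[DN] T. Downarowicz, S. Newhouse, *Symbolic extensions and smooth dynamical systems*, Invent. Math. 160 (2005).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[LMZ] C. Luo, W. Ma, Y. Zhao, *Upper semi-continuity of metric entropy for diffeomorphisms with dominated splitting*, arXiv:2412.04953.

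[LTTY] G. Liao, H. Tao, Y. Tong, J. Yang, *Continuity properties of partial entropy*, arXiv:2605.13273.

[LVY] G. Liao, M. Viana, J. Yang, *The entropy conjecture for diffeomorphisms away from tangencies*, J. Eur. Math. Soc. 15 (2013), 2043–2060.

[N] S. Newhouse, *Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces*, Astérisque 51 (1978).

[R] D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9 (1978).

[YC] D. Yang, Y. Cao, *On Pesin's entropy formula for dominated splittings without mixed behavior*, arXiv:1512.08541.

[Z] S. Zelik, *Inertial manifolds and finite-dimensional reduction for dissipative PDEs*, arXiv:1303.4457.
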